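\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf How fast can the number of weights\\ of a cyclic code grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponential growth rate of $\Gamma(k,q)$, the maximum number of nonzero weights among $k$-dimensional cyclic codes over $\F_q$, is determined for every prime power $q$: one has $\Gamma(k,q)=q^{k/3+o(k)}$. The lower bound $q^{k/3-O(\log^{19}k)}$ is obtained by an explicit construction, valid in every dimension. The upper bound is $O(q^{k/3}/(\log k)^{1/3})$, so that an error term in the exponent is unavoidable. A sharper upper bound is proved for strongly cyclic codes, and the growth rate is also found when the length is bounded.
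\end{abstract}

\section{Introduction}

A linear code of dimension $k$ over $\F_q$ may have as many as $\frac{q^k-1}{q-1}$ nonzero weights \cite{SZSC,AN}. Shi, Li, Neri and Sol\'e \cite{SLNS} asked for the corresponding maximum $\Gamma(k,q)$ over cyclic codes. They bounded the number of weights from above by counting cyclic classes, and by $2(1-1/q)q^{k/2}$ for strongly cyclic codes. From the duals of the Melas and Zetterberg codes they obtained lower bounds of order $q^{k/4}$ for $q=2,3$. They asked for exponential lower bounds when $q>3$, and named the improvement of the lower bounds as their main open problem.

Later work has refined the counting of classes. Chen and Zhang \cite{CZ} and Chen, Fu and Liu \cite{CFL} count the orbits of larger groups of automorphisms, and there are versions for quasi-cyclic and constacyclic codes \cite{LSL,ZC}. These bounds are attained by many codes. They do not give the growth of $\Gamma(k,q)$, since the code $\F_q^k$ already has $q^{k-o(k)}$ orbits. Upper bounds for binary cyclic codes were also given much earlier by Shparlinski \cite{Sh}. We have seen only the abstract of that paper, and we claim no novelty for the second moment estimate of Lemma~\ref{moment}. We know of no earlier lower bound with an exponent larger than $k/4$.

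Here we prove that, for every fixed $q$,
$$q^{k/3-O(\log^{19}k)}\le\Gamma(k,q)\le O\Big(\frac{q^{k/3}}{(\log k)^{1/3}}\Big).$$
Thus $\Gamma(k,q)^{1/k}$ tends to $q^{1/3}$, although $\Gamma(k,q)/q^{k/3}$ tends to $0$.

The main contribution is the lower bound. We take a cyclic code $C_0$ of dimension about $J$, and construct a sequence $b$ such that the weight of $b+c$, for $c\in C_0$, essentially displays $c(0),\dots,c(J-1)$ as the digits of an integer in base $q$. The symbol $c(t)$ has to be counted $q^t$ times. We show that a factor $q^h$, which can be turned on or off according to $t$, costs $2h$ in dimension. Writing $t$ in binary, we need about $\log_2J$ such factors, at a total cost of $2J$. They are controlled by a system of quadratic equations whose cost is polynomial in $\log J$. The outcome is about $q^J$ weights in dimension about $3J$.

Several ingredients are borrowed. Repeating coordinates with geometrically growing multiplicities is the idea behind the constructions of \cite{SZSC,AN}. Merging quadratic equations into one cubic polynomial is a classical device in counting problems \cite{EK}. Coprime periods have been used to encode computations in integer recurrences \cite{BP}. The sequences of Lemma~\ref{switch} are akin to the words of semiprimitive two-weight codes \cite{BM}. The use of a multiplier in the upper bound follows \cite{CFL}.

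Section 2 fixes the notation. Sections 3 and 4 contain the upper bounds and the construction, respectively. Section 5 combines them, and Section 6 lists what remains open.

\section{Definitions and Notation}

Throughout, $q$ is a fixed power of a prime $p$. Implied constants, and the meaning of ``large'', depend only on $q$.

\subsection{Cyclic codes}

A {\bf sequence} is a periodic map $c:\Z\to\F_q$. It is {\bf $n$-periodic} if $c(x+n)=c(x)$ for all $x$, and its {\bf period} is the least such $n\ge1$. The shift is given by $(\rho c)(x)=c(x+1)$, and its orbits are the {\bf cyclic classes}.

We view a {\bf cyclic code} of length $n$ as a shift-invariant space of $n$-periodic sequences. The length need not be prime to $q$. Such a space is $V(f)=\ker f(\rho)$ for a monic divisor $f$ of $X^n-1$. Its dimension is $\deg f$, and any $\deg f$ consecutive values of a codeword can be prescribed. The possible lengths of $V(f)$ are the multiples of $\ord f$, the least $n$ with $f\mid X^n-1$. Changing the length multiplies all weights by a constant, and so does not affect their number.

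The {\bf linear complexity} $\ell(c)$ is the dimension of the span of the shifts of $c$. It is subadditive. For $\xi\in\F_{q^m}^*$, the coordinates of $\xi^x$ in an $\F_q$-basis span a shift-invariant space, so each has linear complexity at most $m$. See \cite[Chap.~8]{LN} for background.

\subsection{Weights}

Fix a nontrivial additive character $\psi$ of $\F_q$. If $c$ is $n$-periodic, and has Hamming weight $w(c)$ as a word of length $n$, we put
$$Z_n(c)=\sum_{x\bmod n}\ \sum_{\lambda\in\F_q^*}\psi(\lambda c(x))=(q-1)n-q\,w(c).$$
Counting weights is the same as counting values of $Z_n$.

\subsection{Combinatorial functions}

As in \cite{SLNS}, $\Gamma(k,q)$ is the maximum number of nonzero weights among cyclic codes of dimension $k$ over $\F_q$, and $\Gamma(n,k,q)$ is the maximum among those of length $n$ (zero if there are none). A cyclic code is {\bf strongly cyclic} if the period of each nonzero word equals the length. The maximum among strongly cyclic codes of dimension $k$ is $\Gamma^0(k,q)$.

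\section{Upper bounds}

In this section $C=V(f)$ has dimension $k\ge1$ and length $n=\ord f$.

\subsection{Character sums}

\begin{lemma}\label{moment}
Suppose that $s$ distinct weights are each taken by at least $nR$ words of $C$, where $R\ge 1$. Then $s\le1+(12q^k/R)^{1/3}$.
\end{lemma}

\begin{proof}
By orthogonality, $\sum_{c\in C}Z_n(c)^2$ is $q^k$ times the number of quadruples $(x,x',\lambda,\lambda')$ in $(\Z/n\Z)^2\times(\F_q^*)^2$ such that $\lambda c(x)=\lambda'c(x')$ for all $c\in C$. Given $x,\lambda,\lambda'$, there is at most one $x'$, because the difference of two solutions is a common period of all codewords. Hence the sum is at most $q^k(q-1)^2n$.

The $s$ given weights yield values of $Z_n$ that are at least $q$ apart, so their squares add up to at least $q^2(s^3-s)/12$. Therefore $R(s-1)^3\le R(s^3-s)\le12q^k$.
\end{proof}

\subsection{Multipliers}

Write $n=p^an'$ with $p\nmid n'$, and fix a positive integer $u$ with
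$$u\equiv q\pmod{n'},\qquad u\equiv1+p^2\pmod{p^a}.$$
For an integer $R\ge1$, let $k_R$ be the sum of $m\kappa$ over the irreducible factors of $f$ whose degree $m$ and multiplicity $\kappa$ satisfy $m<5R$ and $\kappa<R^2$. Clearly $k_R\le R^2q^{5R}$.

\begin{lemma}\label{fixed}
Let $R$ be large, $1\le j\le R$ and $v\in\Z$. The map $c(x)\mapsto c(u^jx+v)$ preserves $C$, and its fixed space has dimension at most $k/5+k_R$.
\end{lemma}

\begin{proof}
We may extend scalars to $\overline{\F}_q$. Then $C$ is the direct sum, over the roots $\alpha$ of $f$, of the spaces
$$\{P(x)\alpha^x:\ (\rho-1)^\kappa P=0\},$$
where $\kappa$ is the multiplicity of $\alpha$. Our map sends $P(x)\alpha^x$ to $\alpha^vP(u^jx+v)(\alpha^{q^j})^x$. The sequence $P(u^jx+v)$ is again killed by $(\rho-1)^\kappa$, since $X-1$ divides $X^{u^j}-1$. So the map preserves the block, of dimension $m\kappa$, attached to each irreducible factor of degree $m$ and multiplicity $\kappa$. It suffices to show that the fixed space of a block has dimension at most $m\kappa/5$ if $m\ge5R$ or $\kappa\ge R^2$.

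The $m$ roots are permuted in $d=\gcd(j,m)$ cycles of length $m/d$, and a fixed vector is determined by one component $P$ in each cycle. So the fixed space has dimension at most $d\kappa\le R\kappa$. This settles the case $m\ge5R$.

Suppose that $\kappa\ge R^2$, and let $p^b$ be the least power of $p$ with $p^b\ge\kappa$. Then $b\le a$, and $P$ is a function on $\Z/p^b\Z$. Going once around its cycle of roots, we find that $P\circ\varphi=\eta P$ for a scalar $\eta$ independent of $P$, where
$$\varphi(x)=wx+v',\qquad w=(1+p^2)^{jm/d},$$
and $v'$ is some integer. Such a $P$ is determined by one value on each cycle of $\varphi$ in $\Z/p^b\Z$.

Let $p^\nu$ be the exact power of $p$ dividing $w-1$, so that $p^\nu\le p^2jm/d$. We have
$$\varphi^i(x)-x=\frac{w^i-1}{w-1}\big((w-1)x+v'\big),$$
and the fraction has the same $p$-adic valuation as $i$. Thus the cycles of $\varphi$ have lengths $p^l$ with $0\le l\le b$. A point on a cycle of length $p^l$ satisfies $(w-1)x+v'\equiv0\pmod{p^{b-l}}$, which has at most $p^{\nu+l}$ solutions modulo $p^b$. Hence $\varphi$ has at most $(b+1)p^\nu$ cycles. The fixed space of the block therefore has dimension at most
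$$d(b+1)p^\nu\le p^2Rm(2+\log_p\kappa).$$
For $\kappa\ge R^2$ and $R$ large, this is at most $m\kappa/5$.
\end{proof}

\begin{lemma}\label{full}
For $R$ large, the number of weights of the words of period $n$ in $C$ is at most
$$1+(12q^k/R)^{1/3}+p^2R^2q^{R+k/5+k_R}.$$
\end{lemma}

\begin{proof}
The multiplier $(\mu c)(x)=c(ux)$ preserves weights and periods, and permutes the cyclic classes of $C$. Call a class exceptional if it is fixed by $\mu^j$ for some $1\le j\le R$. A word $c$ of such a class satisfies $c(u^jx+v)=c(x)$ for some $v$. Replacing $c$ by $\rho^yc$ replaces $v$ by $v+(u^j-1)y$, so we may assume that
$$0\le v<\gcd(u^j-1,n)\le p^2jq^j.$$
By Lemma~\ref{fixed}, there are at most $p^2R^2q^{R+k/5+k_R}$ exceptional classes.

Any other class of period $n$ has at least $R$ distinct images under the powers of $\mu$. Its weight is thus taken by at least $nR$ words, and Lemma~\ref{moment} applies.
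\end{proof}

\begin{theorem}\label{strong}
We have $\Gamma^0(k,q)\le1+(12q^k)^{1/3}$ and $\Gamma^0(k,q)=O\big((q^k/k)^{1/3}\big)$.
\end{theorem}

\begin{proof}
Let $C$ be strongly cyclic. The first bound is Lemma~\ref{moment} with $R=1$. Every irreducible factor of $f$ has order $n$, so all of them have the same degree $m$, and $n<q^m$. If $m<k/4$, there are at most $n<q^{k/4}$ nonzero weights. Otherwise take $R=\lfloor k/20\rfloor$ in Lemma~\ref{full}. Then $k_R=0$, and the last term is $O(k^2q^{k/4})$.
\end{proof}

\subsection{Cycle structure}

It remains to treat the words of smaller period. For $t\mid n$, let $f_t=\gcd(f,X^t-1)$, so that $V(f_t)$ consists of the $t$-periodic words of $C$.

\begin{lemma}\label{periods}
For each $D\ge0$, the number of divisors $t$ of $n$ with $\deg f_t=k-D$ is $O(q^{D/6})$.
\end{lemma}

\begin{proof}
Let $e=\ord(f/f_t)$. Both $f_t$ and $f/f_t$ divide $X^{te}-1$, so $f$ divides $(X^{te}-1)^p=X^{pte}-1$. Hence $n/t$ divides $pe$. Let $d_1,d_2,\dots$ be the degrees of the irreducible factors of $f/f_t$, listed with multiplicity. They form a partition of $D$, and $e$ divides $p^D\prod_i(q^{d_i}-1)$. So $n/t$ divides an integer that is at most $q^{2D+1}$ and depends only on the partition. There are $e^{O(\sqrt D)}$ partitions of $D$, and an integer at most $q^{2D+1}$ has $O(q^{D/12})$ divisors.
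\end{proof}

\begin{theorem}\label{upper}
For $k\ge2$ we have $\Gamma(k,q)=O\big(q^{k/3}/(\log k)^{1/3}\big)$.
\end{theorem}

\begin{proof}
Take $R=\lfloor\frac1{20}\log_qk\rfloor$ in Lemma~\ref{full}, so that $R+k_R=O(k^{1/3})$. The words of period $n$ then have $O(q^{k/3}/(\log(k+1))^{1/3})$ weights. This holds trivially for bounded $k$ as well.

If $t$ is the period of a nonzero word of $C$, then $\ord f_t=t$, and the same estimate applies to the words of period $t$ in $V(f_t)$. By Lemma~\ref{periods}, the number of nonzero weights of $C$ is
$$O\Big(\sum_{D=0}^{k-1}\frac{q^{D/6}\,q^{(k-D)/3}}{(\log(k-D+1))^{1/3}}\Big)=O\Big(\frac{q^{k/3}}{(\log k)^{1/3}}\Big).\qedhere$$
\end{proof}

\section{Lower bounds}

\subsection{Quadratic equations}

The first lemma restricts the sum defining $Z_n$ to the solutions of a system of equations, at a cost polynomial in the size of the system.

\begin{lemma}\label{select}
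Let $\phi_1,\dots,\phi_E$ be polynomials of degree at most $2$ over $\F_q$ in $v=(v_1,\dots,v_S)$, and let $\sigma$ be a linear form in $v$. Let $\pi_1,\dots,\pi_E$ be $M$-periodic sequences, and put
$$\Omega=\{(x,v)\in\Z/M\Z\times\F_q^S:\ \phi_i(v)=\pi_i(x)\text{ for all }i\}.$$
Let $d\ge E+S$ satisfy $\gcd(M,q^d-1)=1$, and put $n=M(q^d-1)$. There is an $n$-periodic sequence $g$ with
$$\ell(g)\le(d+1)^3+d\sum_i\ell(\pi_i)$$
such that, for every $M$-periodic sequence $a$,
$$Z_n(a+g)+Z_M(a)=q^{d-S}\sum_{\lambda\in\F_q^*}\ \sum_{(x,v)\in\Omega}\psi\big(\lambda(a(x)+\sigma(v))\big).$$
\end{lemma}

\begin{proof}
Let $\eta$ generate $\F_{q^d}^*$, and let $(v(x),y(x))\in\F_q^S\times\F_q^{d-S}$ be the coordinates of $\eta^x$ in a fixed basis. Put
$$g(x)=\sigma(v(x))+\sum_{i=1}^Ey_i(x)\big(\phi_i(v(x))-\pi_i(x)\big).$$
Consider the space spanned by the polynomials of degree at most $3$ in the $d$ coordinate sequences, and by the products of a coordinate sequence with a shift of some $\pi_i$. It is shift-invariant and contains $g$. This gives the bound on $\ell(g)$.

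As $x$ runs modulo $n$, the pair formed by $x\bmod M$ and $(v(x),y(x))$ runs once over $\Z/M\Z\times(\F_q^d\setminus\{0\})$. The missing vector $(v,y)=0$ would contribute exactly $Z_M(a)$ to $Z_n(a+g)$. Once it is restored, the sum over $y$ equals $q^{d-S}$ if $(x,v)\in\Omega$, and vanishes otherwise.
\end{proof}

\subsection{Second order recurrences}

The next lemma provides two character sums whose ratio is about $q^h$, using linear complexity $2h$ only.

\begin{lemma}\label{switch}
Let $e\ge5$, and let $h$ be an odd multiple of $e$ with $\gcd(h,q-1)=1$. The integers
$$N=\frac{q^e+1}{q+1},\qquad P=\frac{q^h-1}{q-1}$$
are coprime. There are an $NP$-periodic sequence $a$ with $\ell(a)\le2h$, and residues $u(\gamma)$ modulo $N$ indexed by $\gamma\in\F_q$, such that for every $\lambda\in\F_q^*$ the sums
$$A(\gamma,\lambda)=\sum_{\substack{x\bmod NP\\ x\equiv u(\gamma)\bmod N}}\psi(\lambda a(x))$$
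satisfy $A(0,\lambda)=P$ and $\sum_{\gamma\ne0}A(\gamma,\lambda)=-1$.
\end{lemma}

\begin{proof}
The integer $P$ is odd and divides $q^h-1$, while $N$ divides $q^h+1$. So they are coprime. Let $\theta\in\F_{q^h}^*$ have order $P$. As $\gcd(P,q-1)=\gcd(h,q-1)=1$, we have $\F_{q^h}^*=\F_q^*\times\langle\theta\rangle$.

Put $Q=q^e$, and let $\Tr$ be the trace from $\F_{Q^2}$ to $\F_Q$. Choose $\zeta,\alpha\in\F_{Q^2}^*$ with $\zeta$ of order $N$ and $\Tr\alpha=0$. Define
$$F(x)=\Tr(\alpha\zeta^x)\in\F_Q\subseteq\F_{q^h},\qquad a(x)=\Tr_{q^h/q}\big(F(x)\theta^x\big).$$
The shifts of $F$ are $\F_Q$-linear combinations of two sequences $F_1,F_2$. Hence each shift of $a$ has the form $\Tr_{q^h/q}((\beta_1F_1(x)+\beta_2F_2(x))\theta^x)$ with $\beta_1,\beta_2\in\F_{q^h}$, and $\ell(a)\le2h$.

Take $u(0)=0$. Since $F(0)=0$, we get $A(0,\lambda)=P$. It remains to find, for each $\gamma\in\F_q^*$, a residue with $F(u(\gamma))\in\gamma\langle\theta\rangle$. Indeed, we then have
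$$\sum_{\gamma\ne0}A(\gamma,\lambda)=\sum_{y\in\F_{q^h}^*}\psi(\lambda\Tr_{q^h/q}y)=-1.$$

Let $\Lambda$ be the subgroup of index $q^2-1$ in $\F_{Q^2}^*$. It is the product of $\langle\zeta\rangle$ and the subgroup $\Lambda_0$ of order $\frac{Q-1}{q-1}$, and $\Lambda_0\subseteq\F_Q^*\cap\langle\theta\rangle$. If $z=z_0\zeta^u$ with $z_0\in\Lambda_0$ satisfies $\Tr(\alpha z)=\gamma$, then $F(u)=\gamma z_0^{-1}$. So it is enough to show that $\Lambda$ meets the line $\mathcal L=\{z:\Tr(\alpha z)=\gamma\}$, which consists of $Q$ nonzero points.

Let $\Psi=\psi\circ\Tr_{Q/q}$, and let $\chi$ be a nontrivial character of $\F_{Q^2}^*$. Then
$$\sum_{z\in\mathcal L}\chi(z)=\frac{\overline\chi(\alpha)}{Q}\Big(\sum_{z\in\F_{Q^2}^*}\chi(z)\Psi(\Tr z)\Big)\Big(\sum_{y\in\F_Q^*}\overline\chi(y)\Psi(-y\gamma)\Big).$$
The two Gauss sums have moduli $Q$ and at most $\sqrt Q$. Averaging over the characters trivial on $\Lambda$ gives
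$$|\Lambda\cap\mathcal L|\ge\frac{Q-(q^2-2)\sqrt Q}{q^2-1}>0.\qedhere$$
\end{proof}

\subsection{The construction}

Besides standard estimates for primes, we use the following theorem of Iwaniec \cite{I}. There is an absolute constant $K$ such that, if an integer has at most $s\ge2$ distinct prime factors, then any $K(s\log s)^2$ consecutive integers include one that is prime to it.

\begin{theorem}\label{construction}
For every large integer $J$ there is a cyclic code over $\F_q$ with at least $q^{J-O(\log J)}$ nonzero weights and of dimension at most $3J+O(\log^{19}J)$. Its length is prime to $q$ and is at most $q^{J+O(\log^7J)}$.
\end{theorem}

\begin{proof}
\underline{Step 1: the parameters.} Define $r$ by $2^r<J\le2^{r+1}$. Put $T_j=2^j$ for $0\le j<r$ and $T_r=J-2^r$, so that $\sum_jT_j=J-1$. Call $\epsilon\in\{0,1\}^{r+1}$ \emph{admissible} if $\epsilon_r=1$ or $\sum_{j<r}\epsilon_j2^j<T_r$. The map
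$$\epsilon\longmapsto t=\sum_{j=0}^r\epsilon_jT_j$$
is a bijection from the admissible vectors onto $\{0,\dots,J-1\}$.

Let $m<e_0<\dots<e_r$ be the first $r+2$ primes exceeding $r+1$. Then $m=O(r)$ and $e_j=O(r\log r)$, and these primes exceed $q^2$ as $J$ is large. Put $\Delta=r^5\log^4r$ and $B=\{j:T_j>\Delta\}$. For $j\in B$, in increasing order, choose an integer $s_j$ with $T_j-\Delta\le e_js_j\le T_j$ that is prime to
$$2(q^2-1)\,m\prod_{i\ne j}e_i\prod_{i\in B,\ i<j}s_i.$$
This product has $O(r^2)$ prime factors, and $\Delta/e_j$ is at least a constant times $r^4\log^3r$. So $s_j$ exists by Iwaniec's theorem. Put $h_j=e_js_j$ for $j\in B$, and $h_j=0$ otherwise. Then $0\le T_j-h_j\le\Delta$ for all $j$. The integers $m$ and $h_j$ $(j\in B)$ are odd, pairwise coprime, and prime to $q^2-1$.

For $j\in B$, let $N_j,P_j,a_j,u_j,A_j$ be given by Lemma~\ref{switch} for the pair $(e_j,h_j)$. Put
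$$L=\frac{q^m-1}{q-1},\qquad M=L\prod_{j\in B}N_jP_j,\qquad b_0=\sum_{j\in B}a_j.$$
The integers $[i]=(q^{2i}-1)/(q^2-1)$ satisfy
$$\gcd([i],[i'])=[\gcd(i,i')],\qquad\gcd([i],q^2-1)=\gcd(i,q^2-1).$$
We have $L\mid[m]$ and $N_jP_j\mid[h_j]$. Hence $L$, the $N_j$ and the $P_j$ are pairwise coprime. Moreover $M$ is prime to $q$, and is prime to $q^d-1$ whenever $d$ is prime to $m\prod_{j\in B}h_j$.

Finally, $L\ge2^{m-1}\ge J$, and the irreducible factors of $X^L-1$ have degree at most $m$. So there is a cyclic code $C_0$ of length $L$ with $J\le\dim C_0<J+m$. The symbols $c(0),\dots,c(J-1)$ of a word $c\in C_0$ can be prescribed freely.

\medskip
\underline{Step 2: the equations.} Fix $\xi\in\F_{q^m}^*$ of order $L$, elements $\zeta_j\in\F_{q^{2e_j}}^*$ of order $N_j$, and a bijection $\iota:\F_q\to\{0,\dots,q-1\}$. We describe a system of the kind allowed in Lemma~\ref{select}, with two conventions. An unknown or an equation over an extension field stands for its coordinates over $\F_q$. A \emph{choice} from a finite set stands for unknowns $\delta_o$, one for each element $o$, subject to $\sum_o\delta_o=1$ and $\delta_o\delta_{o'}=0$ for $o\ne o'$. Exactly one $\delta_o$ is then $1$ and the others are $0$, so every function of the choice is a linear form in the $\delta_o$.

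\begin{enumerate}
\item[(i)] There are unknowns $\epsilon_0,\dots,\epsilon_r$ with $\epsilon_j^2=\epsilon_j$. Admissibility is a comparison with a constant, and is decided by a circuit of $O(r)$ NAND gates. Each gate receives an unknown $v''$ and the equation $v''=1-vv'$, where $v,v'$ are its inputs. The output is required to be $1$.

\item[(ii)] There are unknowns $Y_0,\dots,Y_r\in\F_{q^m}$ with
$$Y_j=Y_{j-1}\big(1+\epsilon_j(\xi^{T_j}-1)\big)\quad(0\le j\le r),\qquad Y_r=\xi^x,$$
where $Y_{-1}=1$.

\item[(iii)] For each $j$ there are $T_j-h_j$ unknowns $z\in\F_q$, each subject to $(1-\epsilon_j)z=0$.

\item[(iv)] For each $j\in B$ there is a choice of $(\gamma_j,\tau_j)\in\F_q\times\F_q^*$, subject to
$$(1-\epsilon_j)\,\mathbf 1_{\gamma_j=0}=0,\qquad\zeta_j^{u_j(\gamma_j)}=\zeta_j^x.$$

\item[(v)] There is a choice of a pair $(\omega,i)$ with $\omega\in\F_q$ and $0\le i<\iota(\omega)$.
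\end{enumerate}
As linear form we take $\sigma=-\omega+\sum_{j\in B}\gamma_j\tau_j$.

The numbers $S$ of unknowns and $E$ of equations are $O(r\Delta)$. Each $\pi_i$ is zero or a coordinate of $\xi^x$ or $\zeta_j^x$. It is thus $M$-periodic, with $\ell(\pi_i)=O(r\log r)$. Since $m\prod_{j\in B}h_j$ has $O(r^2)$ prime factors, there is a prime $d\ge E+S$ not dividing it with $d=O(r\Delta)=O(r^6\log^4r)$. Lemma~\ref{select} provides a sequence $g$ with $\ell(g)=O(r^{19})$, which is $n$-periodic for $n=M(q^d-1)$.

\medskip
\underline{Step 3: the weights.} We list the solutions $(x,v)\in\Omega$. By (i), they fall into classes indexed by the admissible $\epsilon$, that is, by $t\in\{0,\dots,J-1\}$. Fix $t$. The equations (ii) determine the $Y_j$ and say that $x\equiv t\pmod L$. The equations (iii) have $\prod_jq^{\epsilon_j(T_j-h_j)}$ solutions. In (iv), the value $\gamma_j=0$ is allowed if and only if $\epsilon_j=1$. The choice made there forces $x\equiv u_j(\gamma_j)\pmod{N_j}$, while $x\bmod P_j$ remains free.

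Let $c\in C_0$, and apply Lemma~\ref{select} to $a=c+b_0$. For fixed $\lambda$ and $t$, the sum over the solutions is a product, by the Chinese remainder theorem. The factor that comes from $j\in B$ is
\begin{align*}
\sum_{(\gamma_j,\tau_j)}\psi(\lambda\gamma_j\tau_j)A_j(\gamma_j,\lambda)
&=-\sum_{\gamma\ne0}A_j(\gamma,\lambda)+\epsilon_j(q-1)A_j(0,\lambda)\\
&=1+\epsilon_j(q^{h_j}-1)=q^{\epsilon_jh_j}.
\end{align*}
Together with the number of solutions of (iii), these factors give $\prod_jq^{\epsilon_jT_j}=q^t$. The remaining factor, from $c$ and (v), is $\sum_\omega\iota(\omega)\psi(\lambda(c(t)-\omega))$. Its sum over $\lambda\in\F_q^*$ is $q\,\iota(c(t))-\binom q2$. With $b=b_0+g$, we obtain
\begin{equation}\label{digits}
Z_n(c+b)+Z_M(c+b_0)=q^{d-S}\sum_{t=0}^{J-1}q^t\Big(q\,\iota(c(t))-\binom q2\Big).
\end{equation}

By uniqueness of expansions in base $q$, the right side of \eqref{digits} takes $q^J$ values as $c$ runs over $C_0$. The sequence $b_0$ is $(M/L)$-periodic and $\gcd(L,M/L)=1$. So $Z_M(c+b_0)$ depends only on how often each symbol occurs among $c(0),\dots,c(L-1)$, and it takes at most $(L+1)^q\le q^{qm}$ values. Therefore $Z_n(c+b)$ takes at least $q^{J-qm}$ values.

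Let $C$ be the cyclic code of length $n$ spanned by $C_0$ and the shifts of $b$. It has at least $q^{J-qm}-1$ nonzero weights, and
$$\dim C\le J+m+\sum_{j\in B}2h_j+\ell(g)\le3J+O(r^{19}).$$
Its length is prime to $q$, and $\log_qn\le m+\sum_{j\in B}(e_j+h_j)+d\le J+O(r^7)$.
\end{proof}

\section{Asymptotics}

We can now prove the main result.

\begin{theorem}\label{main}
For every prime power $q$ and all $k\ge2$,
$$q^{k/3-O(\log^{19}k)}\le\Gamma(k,q)\le O\Big(\frac{q^{k/3}}{(\log k)^{1/3}}\Big).$$
The lower bound is attained by codes whose length is prime to $q$. In particular,
$$\lim_{k\to\infty}\frac1k\log_q\Gamma(k,q)=\frac13.$$
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{upper}. For the lower bound we may assume that $k$ is large. Apply Theorem~\ref{construction} with $J=\lfloor k/3-K'\log^{19}k\rfloor$, where $K'$ is a large constant. We get a code $V(f)$ with $f$ squarefree and $D=k-\deg f\ge\log^2k$. There are more than $k$ monic irreducible polynomials of degree $D$, so one of them, say $f_1$, does not divide $f$. The code $V(ff_1)$ has dimension $k$ and contains $V(f)$. Its length $\ord(ff_1)$ is prime to $q$.
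\end{proof}

A code of length $n$ has at most $n$ nonzero weights. Thus the number of weights can be exponential in $k$ only if the length is, and the exponents defined in \cite[\S5]{SLNS} for codes of fixed rate are zero. Our construction shows that this is essentially the only restriction imposed by an upper bound on the length.

\begin{corollary}
For $N\ge k\ge2$, put $W=\min(N,q^{k/3})$. Then
$$W\,q^{-O(\log^{19}k)}\le\max_{n\le N}\Gamma(n,k,q)\le O(W).$$
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{upper} and $\Gamma(n,k,q)\le n$. Put $J=\lfloor\log_qW-K'\log^{19}k\rfloor$ with $K'$ a large constant. If $J$ is too small for Theorem~\ref{construction}, the code $\F_q^k$ gives the lower bound. Otherwise that theorem gives a code $V(f)$ of dimension $k'\le k$ and length $n\le N/(pk)$, with enough weights. Let $p^b$ be the least power of $p$ exceeding $k-k'$, so that $p^b\le pk$. The polynomial $(X-1)^{k-k'}f$ divides $X^{np^b}-1$. It defines a code of dimension $k$ and length at most $N$ that contains $V(f)$.
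\end{proof}

\section{Conclusion and open problems}

We have shown that $\frac k3-\log_q\Gamma(k,q)$ tends to infinity, and is bounded by a power of $\log k$. We have not determined its order, which lies between $\log\log k$ and $\log^{19}k$. No attempt was made to optimize the exponent $19$. It would be interesting to decide whether $\Gamma(k,q)\ge q^{k/3}/k^{O(1)}$.

The codes of Section 4 have words of many different periods, so they give no lower bound on $\Gamma^0(k,q)$. That function is less regular: $\Gamma^0(k,2)=1$ whenever $2^k-1$ is prime, as only simplex codes are then strongly cyclic. The duals of the Zetterberg codes \cite{LW,SLNS} and Theorem~\ref{strong} place $\limsup_k\frac1k\log_2\Gamma^0(k,2)$ between $1/4$ and $1/3$. Whether irreducible cyclic codes can reach the exponent $1/3$ remains open.

\begin{thebibliography}{99}
\bibitem{AN} T. L. Alderson and A. Neri, Maximum weight spectrum codes, Advances in Mathematics of Communications, {\bf 13}: 101--119, 2019.
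\bibitem{BM} L. D. Baumert and R. J. McEliece, Weights of irreducible cyclic codes, Information and Control, {\bf 20}: 158--175, 1972.
\bibitem{BP} V. D. Blondel and N. Portier, The presence of a zero in an integer linear recurrent sequence is NP-hard to decide, Linear Algebra and its Applications, {\bf 351--352}: 91--98, 2002.
\bibitem{CFL} B. Chen, Y. Fu, and H. Liu, Improved upper bounds on the number of non-zero weights of cyclic codes, arXiv:2305.14687, 2023.
\bibitem{CZ} B. Chen and G. Zhang, A tight upper bound on the number of non-zero weights of a cyclic code, IEEE Transactions on Information Theory, {\bf 69}, 2023.
\bibitem{EK} A. Ehrenfeucht and M. Karpinski, The computational complexity of (XOR, AND)-counting problems, Technical report, ICSI, Berkeley, 1990.
\bibitem{I} H. Iwaniec, On the problem of Jacobsthal, Demonstratio Mathematica, {\bf 11}(1): 225--231, 1978.
\bibitem{LW} G. Lachaud and J. Wolfmann, The weights of the orthogonals of the extended quadratic binary Goppa codes, IEEE Transactions on Information Theory, {\bf 36}(3): 686--692, 1990.
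\bibitem{LSL} X. Li, M. Shi, and S. Ling, A tight upper bound on the number of non-zero weights of a quasi-cyclic code, arXiv:2211.03392, 2022.
\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite fields}, Cambridge University Press, 1997.
\bibitem{SLNS} M. Shi, X. Li, A. Neri, and P. Sol\'e, How many weights can a cyclic code have?, IEEE Transactions on Information Theory, {\bf 66}, 2020; arXiv:1807.08418.
\bibitem{SZSC} M. Shi, H. Zhu, P. Sol\'e, and G. D. Cohen, How many weights can a linear code have?, Designs, Codes and Cryptography, {\bf 87}: 87--95, 2019.
\bibitem{Sh} I. E. Shparlinski, On weight spectra of some codes, Problems of Information Transmission, {\bf 22}(2): 111--116, 1986.
\bibitem{ZC} H. Zhang and X. Cao, A tight upper bound on the number of non-zero weights of a constacyclic code, arXiv:2305.06505, 2023.
\end{thebibliography}
\end{document}
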